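\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,url,mathtools,microtype}
\usepackage[margin=1.2in]{geometry}

\title{Counting Ruth--Aaron numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathAlphabet{\curly}{U}{rsfs}{m}{n}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand\E{\curly{E}}
\newcommand\K{\curly{K}}
\newcommand\T{\curly{T}}
\newcommand\Pp{\curly{P}}
\newcommand\Uu{\curly{U}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{abstract} Write $S(n)$ for the sum of the prime factors of $n$. One calls $n$ a Ruth--Aaron number if $S(n)=S(n+1)$. Erd\H{o}s and Pomerance conjectured in 1978 that there are $O(x/(\log x)^A)$ such numbers up to $x$, for every fixed $A$, and Pomerance proved this for $A<2$. We prove it for $A<4$: The count is $O(x(\log\log x)^4/(\log x)^4)$. We also obtain the conjectured bound, for every $A$, for those Ruth--Aaron numbers $n \le x$ where $n(n+1)$ has a prime factor exceeding $x^{1/4+\epsilon}$. Finally, we show that the whole conjecture follows from the generalized Elliott--Halberstam conjecture. Each of these results holds for the equation $S(n+1)-S(n)=a$, uniformly in $a$.
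\end{abstract}

\maketitle

\section{Introduction}
Write $S(n)$ for the sum of the prime factors of $n$, counted with multiplicity. In April 1974, Hank Aaron hit his 715th home run and passed Babe Ruth's total of 714. Nelson, Penney, and Pomerance \cite{npp} noticed that $S(714)=S(715)=29$, and the solutions to $S(n)=S(n+1)$ have come to be called \emph{Ruth--Aaron numbers}. The problem of counting them is a test of how well we understand the factorizations of neighboring integers. It was taken up by Erd\H{o}s and Pomerance in their paper \cite{ep} on the largest prime factors of $n$ and $n+1$.

For an integer $a$, put
\[ R(x;a) = \#\{n\le x: S(n+1)-S(n)=a\}. \]
It is shown in \cite{ep} that $R(x;0) \ll_\epsilon x/(\log x)^{1-\epsilon}$, so that the Ruth--Aaron numbers have density zero. Erd\H{o}s and Pomerance did not expect that a power of $x$ could be saved, but they proposed that any power of $\log x$ could be.

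\begin{conjecture}\label{conj:EP} For every fixed $A>0$, we have $R(x;0) \ll_A x/(\log x)^A$.
\end{conjecture}

In 2002, Pomerance \cite{pom02} proved that
\[ R(x;0) \ll \frac{x(\log\log x)^4}{(\log x)^2}, \]
from which it follows that the Ruth--Aaron numbers have a finite reciprocal sum. Jiang and Miller \cite{jm}, who also consider sums of powers of the prime factors, replaced one factor of $\log\log x$ by $\log\log\log x$. As far as we are aware, the exponent $2$ has not been improved. There has been striking recent progress on consecutive integers, including a determination of the joint limiting distribution of their largest prime factors \cite{openai} and of the leading term in shifted convolutions of divisor functions \cite{walsh}. Those theorems identify main terms, whereas our problem concerns events whose probability is smaller than several powers of $1/\log x$, and we make no use of them.

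Our main theorem doubles Pomerance's exponent, and so establishes Conjecture \ref{conj:EP} for every $A<4$.

\begin{thm}\label{thm:main} For $x\ge 3$, and uniformly in the integer $a$,
\[ R(x;a) \ll \frac{x(\log\log x)^4}{(\log x)^4}. \]
\end{thm}

We have not been able to prove Conjecture \ref{conj:EP} unconditionally for all $A$. We can do so once a small proportion of the integers is set aside.

\begin{thm}\label{thm:large} For every $A>0$ there is a constant $C$ with the following property. Uniformly in $a$, there are $O_A(x/(\log x)^A)$ solutions $n\le x$ to $S(n+1)-S(n)=a$ for which $n(n+1)$ has a prime factor exceeding $x^{1/4}(\log x)^C$.
\end{thm}

\noindent The Dickman function has $\rho(4)<0.005$. So for large $x$, more than $99.5\%$ of all $n\le x$ meet the condition on $n(n+1)$ in Theorem \ref{thm:large}.

The exponent $1/4$ here arises as $(1-\theta)/2$, where $\theta=1/2$ is the level of distribution in the Bombieri--Vinogradov theorem for convolutions. The generalized Elliott--Halberstam conjecture (see \cite{bfi, polymath}) asserts that any $\theta<1$ may be used, and this is enough to finish the problem.

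\begin{thm}\label{thm:geh} Assume the generalized Elliott--Halberstam conjecture. Then for every $A>0$, we have $R(x;a)\ll_A x/(\log x)^A$, uniformly in $a$. In particular, Conjecture \ref{conj:EP} holds.
\end{thm}

The starting point for the proofs comes from \cite{ep} and \cite{pom02}: The equation forces several of the largest prime factors of $n(n+1)$ to lie close together, and this is rare. We also borrow from \cite{pom02} a factorization identity, \eqref{eq:identity} below, which is combined there with the bound for the divisor function. We instead treat one of $n$ and $n+1$ as a bilinear sequence, which lets us keep track of the sum of \emph{all} of its prime factors as it runs through arithmetic progressions. The two largest prime factors of the other number then have a known sum and a known product. So a certain discriminant is a square, and we detect this with Heath-Brown's square sieve \cite{hb}. Theorems of Bombieri--Vinogradov type are also used in work comparing the largest prime factors of $n$ and $n+1$; see \cite{yang} for a recent example.

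After some reductions in \S\ref{sec:reductions}, we prove Theorem \ref{thm:large} in \S\ref{sec:large}, Theorem \ref{thm:main} in \S\ref{sec:main}, and Theorem \ref{thm:geh} in \S\ref{sec:geh}. The arguments apply word for word when $S(n)$ is replaced by the sum of the distinct prime factors of $n$.

\subsection*{Notation} The letters $\ell$, $p$, and $q$, with or without decorations, are reserved for primes. We write $P(m)$ for the largest prime factor of $m$, with $P(1)=1$ and $S(1)=0$, and we call $m$ \emph{$z$-smooth} if $P(m)\le z$. We always suppose that $x$ is large, and we put
\[ L=\log x, \qquad w = \log\log x, \qquad z = x^{1/w}. \]
Implied constants may depend on parameters described as fixed, but never on $a$.

\section{Preliminary reductions}\label{sec:reductions}

It is enough to prove our theorems for $n\in (x/2,x]$, since we may then sum over dyadic intervals, bounding the contribution of $n\le \sqrt{x}$ trivially. So from now on, a \emph{solution} is an integer $n\in(x/2,x]$ with $S(n+1)-S(n)=a$. For a solution $n$, we put
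\[ y = P(n(n+1)). \]
Since $0\le S(m)\le m$, we may assume that $|a|\le 2x$. An integer $m\le 2x$ has at most $2L$ prime factors, and so
\begin{equation}\label{eq:Sbound} 0\le S(m)\le 2L\cdot P(m) \qquad (m\le 2x). \end{equation}
We will also need the following consequence of Mertens' theorem: For fixed $C>0$,
\begin{equation}\label{eq:mertens} \sum_{Y<p\le YL^C}\frac1p \ll \frac{w}{\log Y} \qquad (Y\ge 2). \end{equation}

The two numbers $n$ and $n+1$ play symmetric roles. By a \emph{labeling}, we mean either of the two ways of naming them $n_1$ and $n_2$. Given a labeling of a solution, there is an $e\in\{\pm1\}$ with
\begin{equation}\label{eq:labeling} n_2=n_1+e, \qquad S(n_2)=S(n_1)+ea. \end{equation}
When counting solutions that have a labeling of a given kind, we can and do regard $e$ as given.

Call a solution \emph{exceptional} if it has any of the following properties:
\begin{enumerate}
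\item[(a)] $p^2\mid n(n+1)$ for some prime $p>z$,
\item[(b)] $n$ or $n+1$ has a $z$-smooth divisor larger than $x^{1/10}$,
\item[(c)] $y>x^{4/5}$.
\end{enumerate}

\begin{lem}\label{lem:exceptional} For each fixed $A>0$, the set $\E$ of exceptional solutions has $\#\E\ll x/L^A$.
\end{lem}

\begin{proof} Property (a) holds for $O(x/z)$ integers $n\le x$. Suppose that $x^{1/10}\le t\le 2x$, and put $v=\log t/\log z$, so that $w/10\le v\le 2w$. The number of $z$-smooth integers up to $t$ is $t\exp(-(1+o(1))v\log v)$ (see \cite{cep}), which is $O(t/L^{A+1})$. By partial summation, the $z$-smooth integers in $(x^{1/10},2x]$ have reciprocal sum $O(L^{-A})$. This takes care of (b).

If (c) holds, choose the labeling with $n_1=pk$, where $p=y$ and $k\le 2x^{1/5}$. Write $n_2=qm$, where $q=P(n_2)$. If $q\le x^{2/3}$, then \eqref{eq:Sbound} and \eqref{eq:labeling} place $p$ in an interval of length $2Lx^{2/3}$ determined by $k$. There are $O(x^{13/15}L)$ solutions of this kind. If $q>x^{2/3}$, then $m\le 2x^{1/3}$, and we argue as in \cite{pom02}. We have
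\[ qm-pk=e, \qquad q-p=S(k)-S(m)+ea. \]
Here $k\ne m$, since otherwise $k=m=1$ and both $n$ and $n+1$ are prime. So these two linear equations determine $p$ and $q$ from $k$ and $m$, and there are $O(x^{8/15})$ solutions of this kind.
\end{proof}

For a solution outside of $\E$, the prime factors of $n$ that exceed $z$ have product at least $\frac12x^{9/10}$, and the same goes for $n+1$. Consequently, each of $n$ and $n+1$ has at least two prime factors larger than $z$, and all such primes appear to the first power.

When $y$ is a small power of $x$, an elementary argument suffices.

\begin{lem}\label{lem:small} Fix an integer $J\ge 2$. The number of non-exceptional solutions with $y\le x^{1/J}$ is $O(x(w^2/L)^{J-1})$.
\end{lem}

\begin{proof} The primes larger than $z$ that divide $n(n+1)$ have product exceeding $x$, so there are more than $J$ of them. Let $p_1>p_2>\dots>p_J$ be the largest $J$. For $j\le J$ we have $p_1\cdots p_j\le x$, and so a given choice of $p_1,\dots,p_j$ arises from $O(x/(p_1\cdots p_j))$ values of $n$.

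Put $G=L^{J+1}$. By \eqref{eq:mertens}, the number of solutions with $p_J>p_1/G$ is
\[ \ll x\sum_{p_1>z}\frac{1}{p_1}\left(\frac{w}{\log p_1}\right)^{J-1} \ll x\left(\frac{w}{\log z}\right)^{J-1} = x\left(\frac{w^2}{L}\right)^{J-1}. \]

For the other solutions, there is a $j<J$ for which $p_1,\dots,p_j$ are precisely the prime factors of $n(n+1)$ exceeding $p_1/G$. Say that $p_1\in(N,2N]$, where $N\ge z$. By \eqref{eq:Sbound}, for some choice of signs,
\[ |{\pm p_1}\pm\dots\pm p_j-a|\le 4LN/G. \]
Given the signs and $p_2,\dots,p_j$, the sum of $1/p_1$ is therefore $O(L/G)$. Each of $p_2,\dots,p_j$ lies in $(N/G,2N]$, where the primes have reciprocal sum $O(1)$. Summing on $O(L)$ dyadic values of $N$, we find that there are $O(xL^2/G)=O(x/L^{J-1})$ of these solutions.
\end{proof}

\section{Solutions with a large prime factor: Proof of Theorem \ref{thm:large}}\label{sec:large}

For finite sets $\K,\T$ of positive integers and a modulus $d$, put
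\begin{multline*} \Delta(\K,\T;d)=\max_{\gcd(c,d)=1}\bigg|\#\{(k,t)\in\K\times\T: kt\equiv c \bmod{d}\} \\ -\frac{\#\{(k,t)\in\K\times\T:\gcd(kt,d)=1\}}{\phi(d)}\bigg|. \end{multline*}
In particular, for $e=\pm1$,
\begin{equation}\label{eq:upper} \#\{(k,t)\in\K\times\T: d\mid kt+e\}\le \frac{\#\K\cdot\#\T}{\phi(d)}+\Delta(\K,\T;d). \end{equation}

We say that $\theta\in(0,1)$ is \emph{admissible} if for all fixed $\epsilon,A>0$, there is a constant $B$ such that
\begin{equation}\label{eq:level} \sum_{d\le x^{\theta}/L^B}\Delta(\K,\T;d)\ll \frac{x}{L^A}, \end{equation}
uniformly for $x^{\epsilon}\le N\le x^{1-\epsilon}$, for all sets of integers $\K\subset[1,2x/N]$, and for $\T$ either the set of all integers or the set of all primes in a subinterval of $(N,2N]$.

\begin{thm}\label{thm:bv} The number $\theta=1/2$ is admissible.
\end{thm}

\noindent This is a special case of the Bombieri--Vinogradov theorem for convolutions, which goes back to Motohashi \cite{motohashi}; see \cite[Theorem 0]{bfi} or \cite[Theorem 17.4]{ik}. In that theorem one sequence is arbitrary, while the other must be well distributed to small moduli. For our sets $\T$, the latter requirement is clear in the case of integers, and it is the Siegel--Walfisz theorem in the case of primes.

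We use \eqref{eq:level} to show that two families of solutions are negligible. In the first, the prime factors of $n_2$ that are anywhere near $P(n_1)$ in size, or larger, have a small product.

\begin{prop}\label{prop:gap} Fix $\epsilon,A>0$, and then fix $B$ sufficiently large. There are only $O(x/L^A)$ non-exceptional solutions having a labeling with $P(n_1)>x^\epsilon$ and
\[ n_2=db, \quad\text{where}\quad \gcd(d,b)=1,\quad d\le x^{1/2}/L^B, \quad P(b)\le P(n_1)/L^B. \]
\end{prop}

\begin{proof} Write $n_1=pk$, where $p=P(n_1)$; note that $p\nmid k$. It is enough to show that for each $N\in[x^\epsilon,x^{4/5}]$, there are $O(x/L^{A+1})$ of these solutions with $p\in(N,2N]$.

Put $T=\lceil L^{A+2}\rceil$ and $H=N/T$. Cut $(N,2N]$ into $T$ intervals of length $H$, and let $\T_1,\dots,\T_T$ be the sets of integers that they contain. By \eqref{eq:Sbound} we have $S(k)\le 4LN$, so $k$ belongs to one of the sets
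\[ \K_j=\{k\le 2x/N: jH\le S(k)<(j+1)H\}, \qquad 0\le j\le 4LT. \]
Taking $B\ge A+4$, we also have $0\le S(b)\le 4N/L^{B-1}\le H$. Now \eqref{eq:labeling} says that
\[ p=S(d)-ea+S(b)-S(k). \]
So given $d$ and $j$, the prime $p$ lies in a known interval of length $2H$, and thus in one of $O(1)$ of the sets $\T_i$. Since $d\mid kp+e$, we see from \eqref{eq:upper} that the number of solutions is
\[ \ll \sum_{d\le x^{1/2}/L^B}\sum_{j}\frac{\#\K_j\cdot H}{\phi(d)}+\sum_{i,j}\sum_{d\le x^{1/2}/L^B}\Delta(\K_j,\T_i;d). \]
The first term is $\ll (x/N)HL\le x/L^{A+1}$. In the second, there are $O(L^{2A+5})$ pairs $i,j$. By Theorem \ref{thm:bv}, each inner sum is $O(x/L^{3A+6})$ when $B$ is large enough.
\end{proof}

In the second family, $n_2$ has two prime factors with a large product.

\begin{prop}\label{prop:square} Fix $\epsilon,A>0$ and an admissible $\theta$, and then fix $B$ sufficiently large. There are only $O(x/L^A)$ non-exceptional solutions having a labeling with $P(n_1)>x^\epsilon$ and
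\[ n_2=dqq', \quad\text{where}\quad q\ne q',\quad \gcd(d,qq')=1,\quad d\le x^{\theta}/L^B. \]
\end{prop}

\begin{proof} Put $D=x^\theta/L^B$. Once again we write $n_1=pk$ with $p=P(n_1)\in(N,2N]$, where $x^\epsilon\le N\le x^{4/5}$, and we aim for the bound $O(x/L^{A+1})$. Let $\T$ be the set of integers in $(N,2N]$ and $\K$ the set of integers in $(1,2x/N]$. By a \emph{triple}, we mean a choice of $(d,k,t)$ with
\[ d\le D, \qquad k\in\K, \qquad t\in\T, \qquad d\mid kt+e. \]
Each solution being counted gives rise to a triple $(d,k,p)$, from which it can be recovered. By \eqref{eq:upper} and \eqref{eq:level}, the total number of triples is $O(xL)$.

Given $d$ and $k$, define
\[ c=S(k)-S(d)+ea, \qquad \Theta=k^2-cdk+de, \]
and
\[ F(t)=d^2(t+c)^2-4d(kt+e)=\big(d(t+c)-2k\big)^2-4\Theta. \]
For a triple, $\Theta\equiv de\pmod{k}$, while $k>1$ and $\gcd(d,k)=1$. Hence, $\Theta\ne0$. Also, $\Theta\ll x^3$. If the triple comes from a solution, then \eqref{eq:labeling} gives $q+q'=p+c$ and $dqq'=kp+e$. These relations yield Pomerance's identity
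\begin{equation}\label{eq:identity} (dq-k)(dq'-k)=\Theta, \end{equation}
which we use in the equivalent form
\begin{equation}\label{eq:square} F(p)=\big(d(q-q')\big)^2. \end{equation}

We now apply the square sieve. Let $U=L^{A+3}$, let $\Uu$ be the set of primes in $(U,2U]$, and let $\nu=\#\Uu$, so that $\nu\gg L^{A+2}$. Give each triple the nonnegative weight
\[ W(d,k,t)=\Bigg(\sum_{\substack{\ell\in\Uu\\ \ell\,\nmid\, dkt\Theta}}\leg{F(t)}{\ell}\Bigg)^2. \]
For a triple that comes from a solution, the nonzero integer $dkp\Theta(q-q')$ has $O(L)$ prime factors. So \eqref{eq:square} shows that $W(d,k,p)\ge\nu^2/4$. Expanding the square, we find that the number of solutions is at most
\begin{equation}\label{eq:sieve} \frac{4}{\nu^2}\sum_{\ell,\ell'\in\Uu}V(\ell\ell'), \quad\text{where}\quad V(r)=\sum_{\substack{\text{triples }(d,k,t)\\ \gcd(dkt\Theta,r)=1}}\leg{F(t)}{r}. \end{equation}
When $\ell=\ell'$, we use the trivial bound $V(\ell^2)\ll xL$.

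Suppose that $r=\ell\ell'$ with $\ell\ne\ell'$. For residues $u,v$ modulo $r$ with $\gcd(u,r)=1$, let
\[ \K_{u,v}=\{k\in\K: k\equiv u \bmod{r},\ S(k)\equiv v \bmod{r}\}. \]
When $k\in\K_{u,v}$, both $\Theta$ and the coefficients of $F$ are determined modulo $r$ by $d$, $u$, and $v$. Thus,
\[ V(r)=\sum_{u,v}\ \sum_{\substack{d\le D\\ \gcd(d\Theta,r)=1}}\ \sum_{\substack{s\bmod r\\ \gcd(s,r)=1}}\leg{F(s)}{r}\,\#\{(k,t)\in\K_{u,v}\times\T: d\mid kt+e,\ t\equiv s \bmod r\}. \]
For $k\in\K_{u,v}$, the congruence $t\equiv s\pmod r$ is equivalent to $kt\equiv us\pmod r$. So the two conditions on $(k,t)$ say precisely that $kt$ lies in a certain coprime residue class modulo $dr$. The number of such pairs is $M+O(\Delta(\K_{u,v},\T;dr))$, where $M=M(d,u,v)$ does not depend on $s$, and
\[ 0\le M\le \frac{\#\K_{u,v}\cdot\#\T}{\phi(d)\phi(r)}. \]

As $s$ runs over the residues modulo $\ell$, so does $d(s+c)-2u$. Since $\ell\nmid 2\Theta$,
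\[ \sum_{s\bmod \ell}\leg{F(s)}{\ell}=\sum_{h\bmod \ell}\leg{h^2-4\Theta}{\ell}=-1. \]
With the term $s=0$ removed, this sum has absolute value at most $2$. The same holds for $\ell'$, and so by the Chinese remainder theorem, the sum of $\big(\frac{F(s)}{r}\big)$ over the coprime residues $s$ modulo $r$ has absolute value at most $4$. Hence,
\[ |V(r)|\ll \frac{\#\K\cdot\#\T}{\phi(r)}\sum_{d\le D}\frac{1}{\phi(d)}+r\sum_{u,v}\sum_{d\le D}\Delta(\K_{u,v},\T;dr). \]
The first term is $O(xL/U^2)$. In the second, the moduli $dr$ are distinct and at most $4U^2x^\theta/L^B$. So if $B$ is large enough, \eqref{eq:level} shows that each sum on $d$ is $O(x/U^8)$. As there are at most $r^2$ pairs $u,v$, and $r\le 4U^2$, we conclude that $V(r)\ll xL/U^2$.

Inserting our estimates into \eqref{eq:sieve} bounds the number of solutions by
\[ \ll \frac{xL}{\nu}+\frac{xL}{U^2}\ll\frac{x}{L^{A+1}}. \qedhere \]
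\end{proof}

Taken together, the two propositions leave little room for the large prime factors of a solution.

\begin{lem}\label{lem:structure} Fix $A>0$, fix $B$ sufficiently large, and put $Z=L^B$. All but $O(x/L^A)$ of the non-exceptional solutions with $y>x^{1/6}$ have the following properties:
\begin{enumerate}
\item[(i)] for each $m\in\{n,n+1\}$, the prime factors of $m$ in $(y/Z^2,y]$ have product exceeding $x^{1/2}/Z$,
\item[(ii)] each of $n$ and $n+1$ has at least two prime factors in $(y/Z^2,y]$,
\item[(iii)] $y\le x^{1/4}Z^3$.
\end{enumerate}
\end{lem}

\begin{proof} We use Propositions \ref{prop:gap} and \ref{prop:square} with $\epsilon=1/7$ and $\theta=1/2$. First choose the labeling with $P(n_1)=y$. By the case $d=1$ of Proposition \ref{prop:gap}, we may assume that $P(n_2)>y/Z$. Then $P(n)$ and $P(n+1)$ both exceed $y/Z>x^{1/7}$, and the propositions can be used with either labeling.

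Let $m\in\{n,n+1\}$, and take $n_2=m$. Write $m=db$, where $d$ is the product of the prime factors of $m$ exceeding $y/Z^2$. These primes are larger than $z$, so that $\gcd(d,b)=1$ and $P(b)\le y/Z^2<P(n_1)/Z$. By Proposition \ref{prop:gap}, we may assume that $d>x^{1/2}/Z$. This is (i).

Now let $q>q'>z$ be the two largest prime factors of $m$. By Proposition \ref{prop:square}, we may assume that $m/(qq')>x^{1/2}/Z$, and so
\begin{equation}\label{eq:qq} qq'<2x^{1/2}Z. \end{equation}
In particular, $q<2x^{1/2}Z/z<x^{1/2}/Z<d$. So $d$ has at least two prime factors, which is (ii). It follows that $qq'>y^2/Z^4$, and comparing this with \eqref{eq:qq} gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}] Combine Lemma \ref{lem:exceptional} with Lemma \ref{lem:structure}(iii), and take $C=3B$.
\end{proof}

\section{Clusters of prime factors: Proof of Theorem \ref{thm:main}}\label{sec:main}

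In this section $Z=L^B$, where $B\ge 2$ is an absolute constant. We take $B$ large enough that Lemma \ref{lem:structure} holds with $A=4$, and that \eqref{eq:level} holds with $\theta=1/2$, $\epsilon=1/7$, and $A=6$. The next lemma counts integers with many prime factors of nearly the same size; it makes no reference to $S$.

\begin{lem}\label{lem:cluster} Let $x^{1/7}\le Y\le x^{1/3}$, let $\Pp$ be the set of primes in $(Y,YZ^{30}]$, and let $j\in\{1,2\}$. Consider the integers $n\in(x/2,x]$ with a labeling in which $n_1$ is divisible by three distinct primes from $\Pp$, and $n_2$ is divisible by a product $d\le x^{1/2}/Z$ of $j$ distinct primes from $\Pp$. There are $O(x(w/L)^{3+j})$ such integers.
\end{lem}

\begin{proof} Put $\lambda=\sum_{p\in\Pp}1/p$, so that $\lambda\ll w/L$ by \eqref{eq:mertens}. The sum of $1/\phi(d)$ over the possible $d$ is $O(\lambda^j)$.

Write $n_1=pk$, where $p$ is one of the three primes. Then $p\in\T=\Pp\cap(N,2N]$ for one of $O(w)$ numbers $N=2^iY$, and $k$ belongs to the set $\K$ of integers up to $2x/N$ with two distinct prime factors in $\Pp$. Since $\#\K\le 2\lambda^2x/N$, we have
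\[ \#\K\cdot\#\T\le 4x\lambda^2\sum_{p\in\T}\frac1p. \]
By \eqref{eq:upper} and Theorem \ref{thm:bv}, this value of $N$ accounts for $\ll x\lambda^{2+j}\sum_{p\in\T}1/p+x/L^6$ integers $n$. The sum on $N$ is $\ll x\lambda^{3+j}+xw/L^6\ll x(w/L)^{3+j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}] By Lemma \ref{lem:exceptional}, we need only count non-exceptional solutions. By Lemma \ref{lem:small}, there are $O(xw^{10}/L^5)$ of these with $y\le x^{1/6}$. So we may suppose that $y>x^{1/6}$ and that (i), (ii), and (iii) of Lemma \ref{lem:structure} hold.

Suppose first that $y\le x^{1/4}/Z$. Then any two prime factors of $n(n+1)$ have product at most $y^2<x^{1/2}/Z$. So by (i), each of $n$ and $n+1$ has at least three prime factors in $(y/Z^2,y]$. We can cover the present range of $y$ by $O(L/w)$ intervals $(YZ^2,YZ^3]$, with $x^{1/7}\le Y\le x^{1/4}$. For $y$ in such an interval, the primes in $(y/Z^2,y]$ all belong to the set $\Pp$ of Lemma \ref{lem:cluster}, and we can apply that lemma with $j=2$. The number of these solutions is therefore
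\[ \ll \frac{L}{w}\cdot x\left(\frac{w}{L}\right)^5=x\left(\frac wL\right)^4. \]

In view of (iii), we are left with the range
\[ x^{1/4}/Z<y\le x^{1/4}Z^3. \]
Put $Y=x^{1/4}/Z^{25}$. Every prime factor of $n(n+1)$ that exceeds $Y$ lies in $(Y,YZ^{30}]$, and by (ii), each of $n$ and $n+1$ has at least two of these. If either has three, Lemma \ref{lem:cluster} applies with $j=1$, and again we get $O(x(w/L)^4)$ solutions.

Otherwise, $n$ has exactly two prime factors $p,p'$ exceeding $Y$, and $n+1$ has exactly two, say $q,q'$. By (ii), all four lie in $(x^{1/4}/Z^3,x^{1/4}Z^3]$, and by \eqref{eq:Sbound},
\[ |q+q'-p-p'-a|\le 2LY. \]
So the number of possibilities for $p,p',q,q'$ is $\ll (x^{1/4}Z^3)^3LY=xL/Z^{16}$. Each possibility places $n$ in a single residue class modulo $pp'qq'$. As this modulus exceeds $x/Z^{12}$, the class contains $O(Z^{12})$ integers $n\le x$. Hence, there are $\ll xL/Z^4\le x/L^7$ solutions of this last kind, and the theorem is proved.
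\end{proof}

\begin{remark} The proof shows where the difficulty in going further lies. Suppose that $x^{1/6}<y<x^{1/4}$ and that each of $n$ and $n+1$ has three prime factors close to $y$. The product of three such primes is too large to serve as a modulus in Proposition \ref{prop:gap}, while the cofactor of two of them is too large to serve as a modulus in Proposition \ref{prop:square}. In this range we simply counted all $n$ for which five of the six primes are present.
\end{remark}

\section{A higher level of distribution: Proof of Theorem \ref{thm:geh}}\label{sec:geh}

The generalized Elliott--Halberstam conjecture, as formulated in \cite{polymath}, is the assertion that the Bombieri--Vinogradov theorem for convolutions remains true for moduli up to $x^\theta$, for every fixed $\theta<1$. It implies that every $\theta\in(0,1)$ is admissible. Indeed, one splits $\K$ into dyadic pieces and applies the conjecture to each, except that the $k\le x^{1-\eta}/N$, for a small fixed $\eta>0$, are handled trivially by the divisor bound. The admissibility of every $\theta<1$ is all that we shall assume.

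\begin{proof}[Proof of Theorem \ref{thm:geh}] Fix $A>0$ and an integer $J\ge A+2$. By Lemmas \ref{lem:exceptional} and \ref{lem:small}, it is enough to count the non-exceptional solutions with $y>x^{1/J}$. Choose the labeling with $P(n_1)=y$, and let $q>q'>z$ be the two largest prime factors of $n_2$. By the case $d=1$ of Proposition \ref{prop:gap}, with $\epsilon=1/J$, we may assume that $q>y/L^B$ for a suitable fixed $B$. Then
\[ qq'>x^{1/J}z/L^B>2x^{1/J}, \]
and so $n_2=dqq'$ with $d<x^{1-1/J}$. Proposition \ref{prop:square}, with $\epsilon=1/J$ and $\theta=1-\frac{1}{2J}$, shows that there are $O(x/L^A)$ such solutions.
\end{proof}

\end{document}
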